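\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\lra}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Sg}{\mathcal{S}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theor]{Example}

\begin{document}

\title{Products of Sasaki groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in each odd dimension at least five the fundamental groups of compact Sasaki manifolds form a class closed under direct products. The known counterexamples, which have a three-dimensional factor, are therefore the only ones. The proof rests on a characterisation of Sasaki groups by affine cones with non-isolated singularities. We also show that fibrewise positivity of the Euler class is enough for the Boothby--Wang construction to give a Sasaki group, and that every Sasaki group in dimension at least five is the kernel of a surjection from a projective group onto $\Z^4$. The numerical bounds in these results are sharp.
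\end{abstract}

\maketitle

\section{Introduction}

A group is called Sasaki if it is the fundamental group of a closed Sasaki manifold. The problem of understanding these groups was raised by Boyer and Galicki~\cite{BG}, and the first results, for instance those of Chen~\cite{Chen} and Kasuya~\cite{Kas}, extended known restrictions on K\"ahler groups~\cite{ABCKT}. Kotschick and Placini~\cite{KP} then drew attention to two ways in which the Sasaki case is different: a group may be realisable only up to a certain dimension, and a product of Sasaki groups need not be Sasaki.

We show here that the second difference is confined to dimension three. In all higher dimensions Sasaki groups can be multiplied, although Sasaki manifolds cannot. This also ties Sasaki groups more closely to K\"ahler groups than the Boothby--Wang construction alone does.

\subsection{Direct products}

As in~\cite{KP}, we write $\Sg_m$ for the class of fundamental groups of closed Sasaki manifolds of dimension $m\geq 3$, and $\Pg$ for the class of fundamental groups of smooth complex projective varieties. According to a recent preprint of Jiang and Li~\cite{JL}, which we shall not use, $\Pg$ is the class of all K\"ahler groups. Theorems~1--3 of~\cite{KP} say that
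\begin{equation}\label{chain}
\Sg_5\supsetneq\Sg_7\supsetneq\Sg_9\supsetneq\cdots\supsetneq\Pg \ .
\end{equation}
It is also observed there, using Kasuya's $1$-formality theorem~\cite{Kas}, that an infinite group in $\Sg_3$ is not a direct factor of any group in $\Sg_5$. This leaves open what happens to products of the groups in~\eqref{chain}. The usual substitute for a Cartesian product in Sasaki geometry, the join~\cite{BGO}, does not answer the question, since its fundamental group is only a central quotient of the product.

Recall that a map is $n$-connected if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.

\begin{theor}\label{tprod}
For every $n\geq 2$ the class $\Sg_{2n+1}$ is closed under direct products. In fact, if $M_1$ and $M_2$ are closed Sasaki manifolds of dimension at least $2n+1$, then there is a closed Sasaki manifold $M$ of dimension $2n+1$ with an $n$-connected map $M\lra M_1\times M_2$.
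\end{theor}

This settles the product problem completely.

\begin{cor}\label{cprod}
The direct product of two non-trivial Sasaki groups is Sasaki if and only if neither factor is an infinite group in $\Sg_3$.
\end{cor}

\subsection{Two criteria for being Sasaki}

By a \emph{cone} we mean an irreducible complex affine variety $V$ whose coordinate ring is graded in non-negative degrees, with only the constants in degree zero. The grading defines an action of $\C^*$ with a single fixed point $o$, the vertex. Up to diffeomorphism, Sasaki manifolds are the links of those cones that are smooth away from $o$. For the fundamental group, this smoothness can be relaxed.

\begin{theor}\label{tcone}
Let $n\geq 2$. A group belongs to $\Sg_{2n+1}$ if and only if it is isomorphic to $\pi_1(V\setminus Z)$, where $V$ is a cone and $Z\subset V$ is a closed $\C^*$-invariant algebraic subset of codimension at least $n+1$ containing the vertex and the singular locus.
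\end{theor}

Thus the index in~\eqref{chain} measures a codimension, and a lower bound on codimension is preserved by products. The $\C^*$-action is essential here, for by Kapovich and Koll\'ar~\cite{KK} every finitely presented group occurs for the link of some isolated singularity.

The second criterion weakens the positivity required in the Boothby--Wang construction.

\begin{theor}\label{tfib}
Let $f\colon X\lra B$ be a surjective morphism of projective varieties, with $X$ smooth and $\dim X-\dim B\geq n\geq 2$. If a line bundle $L$ on $X$ is ample on every fibre of $f$, then the fundamental group of its circle bundle belongs to $\Sg_{2n+1}$.
\end{theor}

No positivity is needed in the direction of $B$. Example~\ref{exfib} gives Sasaki groups which arise in this way from indefinite Euler classes and are not K\"ahler.

\subsection{Comparison with projective groups}

If a cone $V$ of dimension $n+1$ is smooth away from $o$, then the orbit loops of $S^1\subset\C^*$ define a central element $z\in\pi_1(V\setminus o)$. We call $z$ a \emph{Reeb element in dimension $2n+1$}.

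Suppose that $z_j\in\Gamma_j$ is a Reeb element in dimension $2n_j+1\geq 5$, for $j=1,\ldots,r$. Given a subgroup $W\subset\Z^r$, we put
$$
\Gamma_W=(\Gamma_1\times\cdots\times\Gamma_r)\,/\,\{(z_1^{w_1},\ldots,z_r^{w_r}) : w\in W\} \ ,
$$
and we call the index $j$ \emph{free} if $w_j=0$ for all $w\in W$.

\begin{theor}\label{tquot}
All the groups $\Gamma_W$ are Sasaki. If no index is free, then $\Gamma_W$ is projective. Otherwise $\Gamma_W\in\Sg_{2n+1}$, where $n$ is the least $n_j$ with $j$ free.
\end{theor}

\begin{cor}\label{cker}
The fundamental group of a join of two quasi-regular Sasaki manifolds of dimension at least $5$ is projective. Every group in $\Sg_5$ is the kernel of a surjection from a projective group onto $\Z^4$.
\end{cor}

Two cases of the projectivity statement in Theorem~\ref{tquot} are not new. For $r=1$ it concerns orbifold fundamental groups, whose projectivity is proved in greater generality in~\cite[Lemma~6]{HW} and~\cite[Section~2]{JL}, following~\cite{OAI}. For two regular structures and $W=\Z\cdot(1,-1)$ it is in essence the connectivity theorem of Deligne and Fulton--Lazarsfeld~\cite[Section~9]{FL}. That theorem underlies the nilpotent projective groups of Sommese--Van de Ven~\cite{SV}, Campana~\cite{Cam} and Carlson--Toledo~\cite{CT2}. We take from these papers the idea of applying a Lefschetz theorem to a product of punctured cones.

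Our last result shows that the dimensions in Theorems~\ref{tprod} and~\ref{tquot} and the rank in Corollary~\ref{cker} cannot be improved.

\begin{theor}\label{tsharp}
For every $n\geq 2$ there is a virtually nilpotent group $\Delta_n\in\Sg_{2n+1}$ with the following properties.
\begin{enumerate}
\item[(a)] For any group $H$, the product $\Delta_n\times H$ is not K\"ahler, and does not belong to $\Sg_m$ for $m>2n+1$.
\item[(b)] The group $\Delta_n$ is not the kernel of a surjection from a K\"ahler group onto $\Z^k$ with $k\leq 3$.
\item[(c)] For $n\geq 4$ the group $\Delta_n$ has a projective subgroup of finite index.
\end{enumerate}
\end{theor}

In particular, the inclusions in~\eqref{chain}, shown to be strict in~\cite{KP} by means of ball quotients, are already strict among virtually nilpotent groups. We do not decide the question, also raised in~\cite{KP}, whether the intersection of the classes $\Sg_m$ with $m\geq 5$ equals $\Pg$.

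\subsection{Structure of the paper}

Section~\ref{s:prelim} recalls the relation between Sasaki manifolds and cones, and states the Lefschetz theorem we need. Theorems~\ref{tprod}, \ref{tcone} and~\ref{tfib} are proved in Section~\ref{s:Sasaki}, and Theorem~\ref{tquot} in Section~\ref{s:proj}. Section~\ref{s:sharp} contains the proof of Theorem~\ref{tsharp} and the examples for Theorem~\ref{tfib}.

\section{Sasaki manifolds and the associated cones}\label{s:prelim}

All Sasaki manifolds are closed and connected. Varieties are complex and irreducible, and their dimensions are complex dimensions. Cohomology has real coefficients unless stated otherwise.

The following standard fact is a reformulation of the structure theorem for Sasaki manifolds.

\begin{prop}\label{dict}
A closed connected manifold $M$ of dimension $2n+1\geq 3$ admits a Sasaki structure if and only if it is diffeomorphic to the link $(V\setminus o)/\R_{>0}$ of a cone $V$ of dimension $n+1$ which is smooth away from $o$.
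\end{prop}

Indeed, a Sasaki structure can be deformed to a quasi-regular one~\cite{Ruk}. Then $M$ is the circle bundle of the dual of an ample orbifold line bundle $L$ on a projective orbifold $X$, see~\cite[Chapter~7]{BG}. For $V=\operatorname{Spec}\bigoplus_{k\geq 0}H^0(X,L^k)$, the set $V\setminus o$ is the complement of the zero section in $L^{-1}$, compare~\cite[Section~2]{RT}. Conversely, homogeneous generators of its coordinate ring embed a cone $V$ in some $\C^N$ on which $\C^*$ acts with positive weights. The link $V\cap S^{2N-1}$ then inherits the weighted Sasaki structure of the sphere.

In this situation the Reeb element is the class of the general fibre of $M\lra X$, so that
\begin{equation}\label{orb}
\pi_1^{orb}(X)=\pi_1(M)/\langle z\rangle \ .
\end{equation}
Replacing $V$ by the complex conjugate variety reverses the orbit loops. Hence the inverse of a Reeb element is a Reeb element in the same dimension.

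We use the Lefschetz theorem of Goresky and MacPherson~\cite[Part~II, Section~1.2]{GM} in the following special case. The assertion about smoothness is Bertini's theorem.

\begin{theor}[Lefschetz Theorem]\label{lef}
Let $U$ be a smooth quasi-projective variety and $\varphi\colon U\lra\CP^N$ a morphism, not necessarily proper, all of whose non-empty fibres have dimension $k$. Let $\Pi\subset\CP^N$ be a general linear subspace of codimension $c<\dim U-k$. Then $\varphi^{-1}(\Pi)$ is smooth of codimension $c$, and its inclusion in $U$ is $(\dim U-k-c)$-connected.
\end{theor}

\section{Sasaki groups from linear sections}\label{s:Sasaki}

\subsection{Cones with non-isolated singularities}

One implication in Theorem~\ref{tcone} is Proposition~\ref{dict}, with $Z=\{o\}$. The other is contained in the next statement.

\begin{prop}\label{section}
Let $n$, $V$ and $Z$ be as in Theorem~\ref{tcone}. Then $V$ contains a subcone $V'$ of dimension $n+1$, smooth away from $o$, such that $V'\cap Z=\{o\}$ and the inclusion $V'\setminus o\subset V\setminus Z$ is $n$-connected.
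\end{prop}

\begin{proof}
Raising homogeneous generators of the coordinate ring to suitable powers, we find functions $g_0,\ldots,g_N$ of one and the same positive degree whose only common zero is $o$. The morphism $g=(g_0,\ldots,g_N)\colon V\lra\C^{N+1}$ is then finite. It induces a $\C^*$-invariant morphism
$$
\varphi\colon V\setminus o\lra\CP^N \ ,
$$
whose non-empty fibres are finite unions of orbits, and so have dimension one.

Put $c=\dim V-n-1\geq 0$. The image $\varphi(Z\setminus o)$ is empty or of dimension $\dim Z-1<c$. Therefore a general linear subspace $\Pi$ of codimension $c$ misses it, and $\varphi^{-1}(\Pi)$ lies in the smooth variety $U=V\setminus Z$. We apply Theorem~\ref{lef} to $\varphi|_U$, with $k=1$. Since $\dim U-1-c=n$, the set $\varphi^{-1}(\Pi)$ is smooth of dimension $n+1$, and its inclusion in $U$ is $n$-connected. In particular it is connected, and thus irreducible. It is also invariant and closed in $V\setminus o$. So $V'=\varphi^{-1}(\Pi)\cup\{o\}$ is a cone with the required properties.
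\end{proof}

By Proposition~\ref{dict} the link of $V'$ is a Sasaki manifold of dimension $2n+1$. As $n\geq 2$, its fundamental group is $\pi_1(V\setminus Z)$. This proves Theorem~\ref{tcone}.

Finite symmetries can be incorporated by the device Serre used to realise finite groups.

\begin{prop}\label{finite}
Let $n$, $V$ and $Z$ be as in Theorem~\ref{tcone}, and let a finite group $F$ act algebraically on $V$, commuting with $\C^*$ and preserving $Z$. Then the fundamental group of the Borel construction $(V\setminus Z)\times_F EF$ belongs to $\Sg_{2n+1}$.
\end{prop}

\begin{proof}
Let $R$ be the sum of $n+1$ copies of the regular representation of $F$, with the scalar action of $\C^*$. Let $R_0\subset R$ consist of the origin and the points with non-trivial stabiliser in $F$. It has codimension at least $n+1$, so $R\setminus R_0$ is simply connected. The quotient $(V\times R)/F$ is a cone, and
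$$
\big((V\setminus Z)\times(R\setminus R_0)\big)/F
$$
is a smooth invariant open subset whose complement has codimension at least $n+1$ and contains the vertex. This subset has the fundamental group in question, and Theorem~\ref{tcone} applies.
\end{proof}

\subsection{Products}

We now prove Theorem~\ref{tprod}. Write $M_j$ as the link of a cone $V_j$ with vertex $o_j$, so that $\dim V_j\geq n+1$. With the diagonal action of $\C^*$, the product $V=V_1\times V_2$ is a cone. It is smooth outside the invariant subset
$$
Z=(V_1\times\{o_2\})\cup(\{o_1\}\times V_2) \ ,
$$
whose codimension is $\min(\dim V_1,\dim V_2)\geq n+1$. Moreover,
$$
V\setminus Z=(V_1\setminus o_1)\times(V_2\setminus o_2)\simeq M_1\times M_2 \ .
$$
The link $M$ of the subcone given by Proposition~\ref{section} is the manifold we want. This proves Theorem~\ref{tprod}.

Applying Proposition~\ref{finite} to a power of a cone, we see in the same way that $\Sg_{2n+1}$ is closed under wreath products with finite permutation groups.

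\begin{proof}[Proof of Corollary~\ref{cprod}]
Finite groups are projective. So by~\eqref{chain}, a Sasaki group which is not an infinite member of $\Sg_3$ belongs to $\Sg_5$, and Theorem~\ref{tprod} gives one implication.

For the other, let $\Gamma_1\in\Sg_3$ be infinite and $\Gamma_2$ non-trivial. We recall the argument of~\cite{KP} that $\Gamma_1\times\Gamma_2\notin\Sg_5$. A Sasaki $3$-manifold with infinite fundamental group is finitely covered by a circle bundle with non-zero Euler number over a surface of positive genus~\cite{Gei}. Such a bundle has a non-trivial triple Massey product of classes of degree one. Therefore a subgroup of finite index in $\Gamma_1\times\Gamma_2$ is not $1$-formal, whereas Sasaki manifolds of dimension at least $5$ are $1$-formal~\cite[Theorem~1.1]{Kas}.

By the same description, an infinite group in $\Sg_3$ is the fundamental group of a closed aspherical $3$-manifold. If $\Gamma_1\times\Gamma_2$ were in $\Sg_3$, it would be torsion-free, and so would contain the group $\Gamma_1\times\Z$ of cohomological dimension four. This is impossible.
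\end{proof}

\subsection{The Boothby--Wang construction with fibrewise positivity}

Theorem~\ref{tfib} comes from a statement about complete intersections.

\begin{prop}\label{relample}
Let $f\colon X\lra B$ be a surjective morphism of projective varieties, with $X$ smooth and $d=\dim X>m=\dim B$. If a line bundle $L$ is ample on every fibre of $f$, then there is a smooth subvariety $Y\subset X$ of dimension $d-m$ such that $L|_Y$ is ample and the inclusion of $Y$ in $X$ is $(d-m)$-connected.
\end{prop}

\begin{proof}
We may assume $m\geq 1$. The first step is to define an integer $N$ depending only on $d$ and $m$.

Let $Q$ be the vector space of $m$-tuples $q=(q_1,\ldots,q_m)$ of forms of degree $d$ on $\CP^m$. The tuples with infinitely many common zeros form a closed $\C^*$-invariant subset $Q_\infty\subset Q$. We claim that
\begin{equation}\label{codim}
\operatorname{codim} Q_\infty\geq d+1 \ .
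\end{equation}
Given $q\in Q_\infty$, let $j$ be the first index for which $\{q_1=\cdots=q_j=0\}$ has dimension greater than $m-j$. Then $q_j$ vanishes on one of the finitely many components $C$ of $\{q_1=\cdots=q_{j-1}=0\}$, and $\dim C=m-j+1\geq 1$. Choose linear forms $u$, $v$ such that $u/v$ is non-constant on $C$. The $d+1$ forms $u^iv^{d-i}$ are linearly independent on $C$. So, for fixed $q_1,\ldots,q_{j-1}$, vanishing on $C$ imposes at least $d+1$ independent linear conditions on $q_j$. This proves~\eqref{codim}.

Let $\Omega=\mathbb{P}(Q)\setminus\mathbb{P}(Q_\infty)$, and consider the quasi-projective algebraic set
$$
I=\{([q],y)\in\Omega\times\CP^m : q(y)=0\} \ .
$$
The projection $I\lra\Omega$ is proper with finite fibres, hence finite. Therefore $\Oo(1,0)$ is ample on $I$, and there is an $N>0$ such that $\Oo(N,-1)$ is generated by global sections on $I$.

Now we turn to $X$. As $L$ is relatively ample, there is an ample line bundle $H$ on $B$ such that $A=L\otimes f^*H$ is ample. Choose $a>0$ and $d+1$ sections of $A^a$ without common zeros. They define a finite morphism $\alpha\colon X\lra\CP^d$. Next choose $k>aN$ and $m+1$ sections of $H^k$ without common zeros, defining $\beta\colon B\lra\CP^m$. The morphism
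$$
(\alpha,\beta\circ f)\colon X\lra\CP^d\times\CP^m
$$
is finite. Let $Y$ be the preimage of the common zero set of $m$ general forms of bidegree $(1,d)$. Applying Theorem~\ref{lef} to the composition with the embedding given by $\Oo(1,d)$, we see that $Y$ is smooth of dimension $d-m$ and that its inclusion is $(d-m)$-connected.

An $m$-tuple of forms of bidegree $(1,d)$ is the same as a linear map $\lambda\colon\C^{d+1}\lra Q$. By~\eqref{codim}, a general $\lambda$ sends no non-zero vector into $Q_\infty$, and so induces a morphism $\CP^d\lra\Omega$. We obtain a morphism
$$
Y\lra I\ ,\qquad x\longmapsto\big(\lambda(\alpha(x)),\beta(f(x))\big) \ ,
$$
which pulls back $\Oo(N,-1)$ to $A^{aN}\otimes f^*H^{-k}$. The latter bundle is thus generated by global sections on $Y$. Since $k>aN$, it follows that
$$
L^k=A^{k-aN}\otimes\big(A^{aN}\otimes f^*H^{-k}\big)
$$
is ample on $Y$.
\end{proof}

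To deduce Theorem~\ref{tfib}, cut $Y$ by general hyperplanes until it has dimension $n$. Its inclusion in $X$ is then $n$-connected, and so is the inclusion of the circle bundle of $L|_Y$ in that of $L$. Since $L|_Y$ is ample, the former is a Sasaki manifold of dimension $2n+1$.

\section{Projective groups from Sasaki groups}\label{s:proj}

We prove Theorem~\ref{tquot}. The group $\Gamma_W$ is the direct product of the $\Gamma_j$ with $j$ free and of the corresponding quotient of the remaining factors. By Theorem~\ref{tprod} and~\eqref{chain}, it is therefore enough to prove that $\Gamma_W$ is projective when no index is free.

In that case $W$ contains a vector $w$ with no zero coordinate. Replacing some $z_j$ by their inverses, and changing the signs of the corresponding coordinates, we may assume that all $w_j$ are positive. Let $V_j$ be a cone of dimension $n_j+1\geq 3$ realising $(\Gamma_j,z_j)$.

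Consider the torus $T=W\otimes\C^*$, with fundamental group $W$ and character group $W^*=\operatorname{Hom}(W,\Z)$. The coordinates of $\Z^r$ restrict to characters $\chi_1,\ldots,\chi_r$. Choose in addition a basis $\chi_{r+1},\ldots,\chi_{r+s}$ of $W^*$ all of whose elements are positive on $w$. One gets such a basis from any basis whose first element is positive on $w$, by adding multiples of that element to the others. For $j>r$ put $V_j=\C^3$, with the scalar action. We let $T$ act on
$$
V=\prod_{j=1}^{r+s}V_j\ \supset\ U=\prod_{j=1}^{r+s}(V_j\setminus o_j) \ ,
$$
through the character $\chi_j$ on the factor $V_j$. Thanks to the last $s$ factors, the action on $U$ is free, and $U/T$ is a locally trivial bundle over $(\CP^2)^s$ with smooth fibre $\prod_{j\leq r}(V_j\setminus o_j)$. The homotopy sequence of the principal bundle $U\lra U/T$ gives
$$
\pi_1(U/T)=\Gamma_W \ .
$$

We compactify $U/T$ by geometric invariant theory~\cite{MFK}. Choose a character $\theta$ which is a linear combination of all the $\chi_j$ with positive coefficients, and which lies in no proper subspace of $W^*\otimes\R$ spanned by some of the $\chi_j$. Let
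$$
\overline{Y}=\operatorname{Proj}\bigoplus_{k\geq 0}\Oo(V)_{k\theta} \ ,
$$
where $\Oo(V)_{k\theta}$ denotes the regular functions of weight $k\theta$. Since every $\chi_j$ is positive on $w$, the only $T$-invariant functions are the constants, and $\overline{Y}$ is projective.

The ring $\Oo(V)$ is spanned by products of homogeneous functions on the factors. Hence a point $v\in V$ is semistable for $\theta$ if and only if $\theta$ is a non-negative linear combination of those $\chi_j$ for which $v_j\neq o_j$. This shows that all points of $U$ are semistable. It also shows, by the choice of $\theta$, that for a semistable $v$ these $\chi_j$ span $W^*\otimes\R$, so that $v$ has finite stabiliser. Thus all semistable orbits have the same dimension, and $\overline{Y}$ is the geometric quotient of the semistable locus. It contains $U/T$ as an open subset. As $V\setminus U$ has codimension at least three in $V$, the complement of $U/T$ has codimension at least three in $\overline{Y}$.

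A general two-dimensional linear section of $\overline{Y}$ therefore lies in $U/T$. By Theorem~\ref{lef} it is a smooth projective surface with fundamental group $\Gamma_W$. This proves Theorem~\ref{tquot}.

\begin{proof}[Proof of Corollary~\ref{cker}]
A join is the quotient of $M_1\times M_2$ by a free circle action which moves both factors along their Reeb orbits with non-zero speed. Its fundamental group is $\Gamma_W$ with $W$ generated by a vector with no zero coordinate, and so it is projective.

For the second statement, let $H_5$ be the five-dimensional integral Heisenberg group, that is, the fundamental group of the Boothby--Wang bundle over a principally polarised Abelian surface. Its Reeb element $z'$ has infinite order, and $H_5/\langle z'\rangle=\Z^4$. If $z\in\Gamma$ is a Reeb element in dimension $5$, then
$$
P=(\Gamma\times H_5)/\langle(z,z')\rangle
$$
is projective. Because $z'$ has infinite order, $\Gamma$ injects into $P$. It is a normal subgroup with quotient $\Z^4$.
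\end{proof}

\section{Some non-K\"ahler examples}\label{s:sharp}

\subsection{About Theorem~\ref{tsharp}}

Fix $n\geq 2$. Let $A=(\C/\Z[i])^n$, with coordinates $x_1,\ldots,x_n$, and let $F$ be the finite group generated by the permutations of the coordinates and the multiplication of single coordinates by $i$. The divisor $\sum_j\{x_j=0\}$ is ample and $F$-invariant, so $F$ acts on its line bundle and on the associated cone $V$. We define
$$
\Delta_n=\pi_1\big((V\setminus o)\times_F EF\big) \ .
$$
This group is in $\Sg_{2n+1}$ by Proposition~\ref{finite}. It contains the integral Heisenberg group $H_{2n+1}=\pi_1(V\setminus o)$ with finite index.

For $n\geq 4$ the group $H_{2n+1}$ is obtained from $H_5\times H_{2n-3}$ by identifying the centres. So it is projective, as is known from~\cite{Cam,CT2} and follows again from Theorem~\ref{tquot}. This proves~(c).

For the other statements we use the central extension
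$$
1\lra\Z\lra\Delta_n\lra G=\Z[i]^n\rtimes F\lra 1 \ .
$$
We have $H^*(G)=H^*(A)^F$, and in particular $H^1(G)=0$. Up to sign, the real class of the extension is
$$
\omega=\frac{i}{2}\sum_j dx_j\wedge d\bar x_j \ .
$$
Thus $\omega^{n+1}=0$, and $\omega$ vanishes in $H^2(\Delta_n)$.

The group $G$ has trivial centre. Since $F$ contains the scalar $i$ and acts irreducibly on $\C^n$, the real linear endomorphisms of $\C^n$ commuting with $F$ are the complex scalars. It follows that the centraliser of $F$ in $GL_{2n}(\Z)$ is finite, and hence so is its normaliser. Automorphisms of $G$ preserve the translation lattice, and $H^1(F;\Z[i]^n)$ is finite. Therefore $\operatorname{Out}(G)$ is finite.

\begin{lem}\label{positive}
Let $P$ be a K\"ahler group and $q\colon P\lra G$ a homomorphism such that the centraliser of $\ker q$ maps onto $G$. Then $q^*\omega\neq 0$. If $P$ is virtually solvable, then also $q^*\omega^2\neq 0$.
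\end{lem}

\begin{proof}
Take a compact K\"ahler manifold with fundamental group $P$, and let $Y$ be its Galois covering with group $F$ corresponding to $P'=q^{-1}(\Z[i]^n)$. There is an exact sequence
$$
0\lra H^1(A)\lra H^1(Y)=H^1(P')\lra H^1(\ker q) \ .
$$
Every element of $F$ lifts to an element of $P$ centralising $\ker q$, so $F$ acts trivially on $H^1(Y)/H^1(A)$. Hence $H^1(A)$ is the kernel of the averaging projection $H^1(Y)\lra H^1(Y)^F$. As $F$ acts holomorphically on $Y$, this kernel is a Hodge substructure.

The complex structure which it induces on $H^1(A)$ commutes with $F$, and so is the standard one or its negative. After conjugating the complex structure of $Y$ if necessary, the classes $dx_j$ are thus represented by linearly independent holomorphic one-forms $\alpha_j$ on $Y$. The pullback of $\omega$ is represented by the non-zero semipositive form $\eta=\frac{i}{2}\sum_j\alpha_j\wedge\bar\alpha_j$. Integrating it against a power of a K\"ahler form shows that $q^*\omega\neq 0$.

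Suppose that $q^*\omega^2=0$. Since
$$
\eta^2=\frac12\sum_{j<l}\alpha_j\wedge\alpha_l\wedge\overline{\alpha_j\wedge\alpha_l} \ ,
$$
the same kind of integration gives $\alpha_1\wedge\alpha_2=0$. By the Castelnuovo--de Franchis theorem~\cite[Chapter~2]{ABCKT}, the group $P'$ then maps onto the fundamental group of a curve of genus at least two. So $P$ is not virtually solvable.
\end{proof}

\subsubsection*{Statement~(a)}

The projection $\Delta_n\times H\lra G$ satisfies the centraliser condition of Lemma~\ref{positive} and kills $\omega$. Therefore $\Delta_n\times H$ is not K\"ahler.

For the dimension bound we identify the Euler class, as is done for ball quotients in~\cite[Section~4]{KP}. Let $M\lra X$ be a quasi-regular Sasaki manifold of dimension at least $5$ with fundamental group $\Delta_n\times H$ and Reeb element $z$. By~\eqref{orb} and Theorem~\ref{tquot} with $r=1$, the group $P=\pi_1^{orb}(X)$ is projective. Since $G$ has trivial centre, $z$ maps trivially to $G$, and the projection descends to $q\colon P\lra G$. The image of $\Delta_n$ in $P$ centralises $\ker q$, so Lemma~\ref{positive} shows that $q^*\omega$ is non-zero in $H^2(P)\subset H^2_{orb}(X)$.

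This class vanishes on $M$. By the Gysin sequence it is a non-zero multiple of the Euler class, which is a K\"ahler class on $X$. As $\omega^{n+1}=0$, we conclude that $\dim X\leq n$, and so the real dimension of $M$ is at most $2n+1$.

Taking $\Gamma_j=\Delta_{n_j}$ in Theorem~\ref{tquot}, we see that this theorem is optimal for every $W$. The group $\Gamma_W$ is then K\"ahler if and only if no index is free, and otherwise $2n+1$ is the largest dimension in which it is Sasaki.

\subsubsection*{Statement~(b)}

Suppose that $P$ is a K\"ahler group with $P/\Delta_n\cong\Z^k$ and $k\leq 3$. Let $C\cong\Z$ be the centre of $\Delta_n$. Since $\operatorname{Aut}(C)$ and $\operatorname{Out}(G)$ are finite, we may replace $\Z^k$ by a subgroup of finite index and assume that $P$ centralises $C$ and acts on $G=\Delta_n/C$ by inner automorphisms. As $G$ has trivial centre, this gives
$$
P/C\cong G\times\Z^k \ .
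$$
Let $q\colon P\lra G$ be the projection. For $\kappa\in\ker q$, the commutator $\delta\mapsto[\delta,\kappa]$ is a homomorphism $\Delta_n\lra C$ factoring through $G$. It is trivial because $H^1(G)=0$. So $\Delta_n$ centralises $\ker q$. Since $P$ is virtually polycyclic, Lemma~\ref{positive} yields $q^*\omega^2\neq 0$.

On the other hand, by the K\"unneth formula the real class of the central extension $P\lra G\times\Z^k$ has the form $\pm\omega+\beta$ with $\beta\in H^2(\Z^k)$. This class vanishes on $P$. Therefore $q^*\omega^2$ is the pullback of $\beta^2\in H^4(\Z^k)=0$. This contradiction finishes the proof of Theorem~\ref{tsharp}.

\subsection{About Theorem~\ref{tfib}}

The dimension obtained in Theorem~\ref{tfib} is optimal even when $B$ is a point, by the ball quotient examples of~\cite[Section~4]{KP}. Nor do one-dimensional fibres suffice. If $X$ is the product of $B$ with a curve of positive genus, and $L$ is pulled back from an ample bundle on the curve, then the resulting group is not Sasaki for any smooth $B$ with $\pi_1(B)\neq 1$, by Corollary~\ref{cprod}.

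We end with an application in which the Euler class is indefinite.

\begin{ex}\label{exfib}
Let $X_1$ and $X_2$ be smooth compact ball quotients of dimension two, and let $\ell$ be a line bundle on $X_2$ with $c_1(\ell)^2<0$. By the Hodge index theorem, such an $\ell$ exists whenever $X_2$ has Picard number at least two. Let $\Gamma$ be the fundamental group of the circle bundle of $K_{X_1}\boxtimes\ell$ over $X_1\times X_2$. Theorem~\ref{tfib}, applied to the projection onto $X_2$, shows that $\Gamma\in\Sg_5$.

We claim that $\Gamma$ is not K\"ahler. Suppose that $\Gamma=\pi_1(Y)$ for a compact K\"ahler manifold $Y$, and let $h_j\colon Y\lra X_j$ be harmonic maps inducing the surjections onto $\pi_1(X_j)$.

Neither $h_j$ factors through a holomorphic map to a curve. Otherwise, after Stein factorisation, the surjection onto $\pi_1(X_j)$ would factor through a surjection onto a surface group $\Sigma$ of genus at least two. The centre of $\Gamma$ dies in $\Sigma$. The images of $\pi_1(X_1)$ and $\pi_1(X_2)$ are then commuting normal subgroups of $\Sigma$, so one of them is trivial. This forces $\Sigma\cong\pi_1(X_j)$, which is impossible because the cohomological dimensions differ.

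Neither $h_j$ has image in a closed geodesic. By the theorem of Carlson and Toledo~\cite[Theorem~7.2]{CT}, each $h_j$ is therefore holomorphic or anti-holomorphic and of real rank greater than two, hence surjective. If $\kappa$ is a K\"ahler class on $Y$ and $d=\dim Y$, it follows that
$$
\int_Y h_1^*c_1(K_{X_1})^2\,\kappa^{d-2}\ >\ 0\ >\ \int_Y h_2^*c_1(\ell)^2\,\kappa^{d-2} \ .
$$
But the Euler class vanishes on $\Gamma$, so $h_1^*c_1(K_{X_1})=-h_2^*c_1(\ell)$, and the two integrals are equal. This contradiction proves the claim.
\end{ex}

\end{document}
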